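# The Limit to Entanglement Recovery by Local Operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly how much of the hidden entanglement of two qubits can be recovered under local, independent Gaussian dephasing. After a stage of decay, the parties may use any local operations and classical communication, including noiseless ancillas, measurements and feedback. The largest concurrence they can obtain is $e^{-V/2}$, where $V$ is the value of a convex quadratic problem, and $\pi$-pulses alone approach it. The formula holds at any noise strength, for classical noise and for bosonic baths. It shows that the echo is the best possible protocol for static and Lorentzian noise. For $1/f$ noise we find the optimal protocol, which lowers the decay exponent of the echo by the factor $\ln3/\ln4$.

PACS numbers: 03.67.-a, 03.65.Ud, 03.65.Yz

## 1. Introduction

Quantum communication relies on entangled pairs, which are exposed to noise while they travel or wait to be used. Local Operations and Classical Communication (LOCC) cannot create entanglement [1]. When the noise has memory, however, they can bring back entanglement that seemed to be lost.

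D'Arrigo, Lo Franco, Benenti, Paladino and Falci [2] explained this through *hidden entanglement* (HE), the excess of the average entanglement of the physical ensemble over the entanglement of the mixture. They showed that a local echo recovers all of it under static dephasing and part of it under Lorentzian noise. The effect was later observed with photons [3] and analysed for $1/f$ noise [4].

These works evaluate given protocols, and do not say how much HE is recoverable. The general upper bounds are the average entanglement [2] and the entanglement of assistance [5]. For a dephased Bell pair both equal one ebit, whatever the spectrum. Sharper results concern $\pi$-pulse sequences [6, 7] or weak coupling [8]. Wider classes of control have been optimized numerically [9], and spectator probes with feed-forward have been proposed [10]. Bounds under open-loop control are known for the different task of frequency estimation [11]. To our knowledge, no upper bound on recovery is known that holds for all protocols and is attained.

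In this article we derive such a bound for every Gaussian dephasing environment with continuous covariance. It divides HE exactly into a recoverable and an irrecoverable part.

Section 2 states the result and applies it to static noise. Section 3 gives closed solutions for Lorentzian and $1/f$ spectra and considers quantum environments. Section 4 examines complete recovery, collective protocols and the role of the assumptions, and Section 5 concludes. The longer proofs are in the Appendices.

## 2. Recoverable entanglement

Alice and Bob each hold one qubit of a pair prepared in a state $\rho_0$. In each laboratory the interaction-picture Hamiltonian is ($\hbar=1$)

$$
\mathcal H(u)=\tfrac12 Z\,\varepsilon(u). \tag{1}
$$

The field $\varepsilon$ has zero mean. It is either a classical Gaussian process, or linear in the modes of a bosonic bath in a Gaussian state. Its covariance $K(u,v)=\frac12\langle\{\varepsilon(u),\varepsilon(v)\}\rangle$ is assumed continuous, but need not be stationary. The two environments are independent of each other and initially of the qubits.

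The evolution has two stages.

*Decay, $0\le u<\bar t$.* Here $Z=\sigma_z$. The qubit evolves freely or under a prescribed sequence of $\pi$-pulses. The sequence is described by a sign function $F_0(u)=\pm1$, which is identically $1$ for free evolution. We set $F_0=0$ after $\bar t$.

*Recovery, $\bar t\le u\le t$.* The parties apply arbitrary LOCC at arbitrarily many times, with any number of noiseless ancillas. Limits of such protocols, such as continuous driving and monitoring, are included. Each party may also expose $k-1$ additional probe qubits to the local field, so that $Z=\sum_{i=1}^k\sigma_z^{(i)}$. The setting of Ref. [2] is $k=1$. At time $t$ each party outputs one qubit, and $\rho_{\rm out}$ is their joint state.

For each laboratory define

$$
Q(F)=\iint F(u)K(u,v)F(v)\,du\,dv,\qquad
V(t)=\min_{|f|\le k}Q(F_0+f), \tag{2}
$$

where $f$ is real and supported in $[\bar t,t]$. The minimum exists because $Q$ is convex and continuous on a closed, bounded, convex subset of $L^2$. The first-order condition shows that $f_*$ is a minimizer if and only if, almost everywhere in $[\bar t,t]$,

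$$
q(u)f_*(u)=-k|q(u)|,\qquad q(u)=\int K(u,v)\,[F_0(v)+f_*(v)]\,dv. \tag{3}
$$

Our main result concerns the concurrence $C$ [12].

*Every recovery protocol satisfies*

$$
C(\rho_{\rm out})\le C(\rho_0)\,c(t),\qquad c(t)=e^{-[V_A(t)+V_B(t)]/2}. \tag{4}
$$

*The same bound holds for the concurrence averaged over measurement outcomes. If $\rho_0$ is a Bell state, or any state supported on ${\rm span}\{|00\rangle,|11\rangle\}$, the bound is approached arbitrarily closely by local unitary protocols. For $k=1$ these consist of $\pi$-pulses only.*

The inequality is proved in Appendix A. The idea is to complete the square, around $f_*$, in the Gaussian weight of each pair of system histories. The terms left over act as a loss in an auxiliary experiment, whose total probability cannot exceed one. For classical noise this amounts to an imaginary shift of the field, a device used by McBryan and Spencer to bound spin correlations [13].

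Attainability follows from a direct construction. Each party encodes $|x\rangle\mapsto|x\rangle^{\otimes k}$, applies simultaneous $\pi$-pulses to the $k$ qubits, and decodes at time $t$. This realizes any step function $f=\pm k$ and multiplies the modulus of the coherence by $e^{-Q(F_0+f)/2}$; see Eq. (A.1). For the stated initial states, the concurrence is twice the modulus of that coherence.

Now divide $[\bar t,t]$ into $n$ equal cells, and choose $f=\pm k$ with the same mean as $f_*$ on each cell. Then $Q(f-f_*)\le4k^2(t-\bar t)^2\delta_n$, where $\delta_n\to0$ is the largest oscillation of $K$ on a product of two cells. Since $\sqrt Q$ is a seminorm, $Q(F_0+f)\to V$.

The entanglement of formation of two qubits is the increasing function $\mathtt f(C)=\mathtt h\big((1+\sqrt{1-C^2})/2\big)$, with $\mathtt h$ the binary entropy [12]. For a Bell pair under classical noise, the HE of Ref. [2] therefore splits as

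$$
E_h(\bar t)=\underbrace{\mathtt f(c(t))-\mathtt f(c(\bar t))}_{\text{recoverable by time }t}\;+\;\underbrace{1-\mathtt f(c(t))}_{\text{irrecoverable by time }t}. \tag{5}
$$

In the examples we take a Bell pair, $F_0=1$, and noise on Alice's side only. With noise on both sides the two factors multiply.

### 2.1 Speed of revivals under static noise

For $K=\sigma^2$ we have $Q(F)=\sigma^2(\int F)^2$, so

$$
c(t)=\exp\Big\{-\tfrac12\sigma^2\big[\max\{0,\ \bar t-k(t-\bar t)\}\big]^2\Big\}. \tag{6}
$$

For $k=1$ and $t\le2\bar t$ this is the echo curve of Ref. [2]. That curve is thus a speed limit. Alice could instead store her qubit in a perfect memory, estimate the field adaptively and correct the phase. At no time would she do better than with a single pulse.

## 3. Optimal recovery from low-frequency classical noise

Consider first a Lorentzian spectrum, $K(u,v)=\sigma^2e^{-|u-v|/\tau}$, and put

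$$
b=1-e^{-\bar t/\tau},\qquad \Delta_k=\tau\ln(1+b/k).
$$

Appendix B.1 shows that the minimizer is $f_*=-k$ up to time $\min\{t,\bar t+\Delta_k\}$ and $f_*=0$ afterwards. For $k=1$, *the echo is optimal among all protocols until it reaches its peak, and no later action can exceed that peak.* For all $t\ge\bar t+\Delta_k$,

$$
V=2\sigma^2\tau^2\Big[\frac{\bar t}{\tau}-(k+1)b+k^2\ln\Big(1+\frac bk\Big)\Big]. \tag{7}
$$

In particular, for $k=1$,

$$
c=\exp\big[-2\sigma^2\tau^2({\rm artanh}\,b-b)\big]. \tag{8}
$$

One of the cases plotted in Ref. [2] has $\sigma\bar t=4$ and $\sigma\tau=20$. There Eq. (8) gives $c\approx0.20$ and $\mathtt f(c)\approx0.08$. Almost one full ebit is hidden, but only about 8% of it can be recovered.

Probes help only moderately. For $\bar t\ll\tau$, Eq. (7) gives $V\simeq\frac23(1+1/k)\sigma^2\bar t^{\,3}/\tau$, so even unlimited probes only halve the exponent.

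Solid-state devices usually show many correlation times [14]. Let

$$
K(u,v)=\sum_{i=1}^{\ell}m_ie^{-\lambda_i|u-v|},\qquad
S(\omega)=\sum_{i=1}^{\ell}\frac{2m_i\lambda_i}{\lambda_i^2+\omega^2}, \tag{9}
$$

with $m_i>0$ and distinct rates $\lambda_i>0$. Write $S(\omega)=|\tilde g(i\omega)|^2$, where $\tilde g$ is rational, positive on the positive axis, and has all its zeros and poles in the left half-plane. Let $g$ be its inverse Laplace transform and $G(v)=\int_0^vg$. Appendix B.2 proves that

$$
V(\infty)=\int_0^{\bar t}G(v)^2dv+\int_0^{\Delta_k}\big[G(\bar t+x)-(k+1)G(x)\big]^2dx, \tag{10}
$$

where $V(\infty)=\lim_{t\to\infty}V(t)$, and $\Delta_k$ is now the unique zero of the square bracket.

The optimal modulation equals $-k$ for a time $\Delta_k$. It then continues with a negative tail that decays to zero, given in Eq. (B.2). The tail is realized by a fast pulse train with unequal alternating intervals, and it is absent only when $\ell=1$. Hence, *with two or more correlation times, the optimal protocol strictly outperforms the echo, wherever the echo is read out.*

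The spectrum $S(\omega)=\Gamma^2/|\omega|$ is the limit of Eq. (9) for a wide, logarithmically uniform distribution of rates. In this limit Eq. (10) becomes (Appendix B.3)

$$
V(\infty)=\frac{\Gamma^2\bar t^{\,2}}{\pi}\,(k+1)\ln\Big(1+\frac2k\Big),\qquad
\Delta_k=\frac{\bar t}{k(k+2)}. \tag{11}
$$

For comparison, the echo at time $2\bar t$ has the known exponent [14]

$$
Q=\int\frac{d\omega}{2\pi}\frac{\Gamma^2}{|\omega|}\frac{16\sin^4(\omega\bar t/2)}{\omega^2}=\frac{\Gamma^2\bar t^{\,2}}{\pi}\ln16 .
$$

For $k=1$, Eq. (11) replaces $\ln16$ by $\ln9$. The best recovery from $1/f$ noise is therefore

$$
c=C_{\rm echo}^{\,\ln3/\ln4}\approx C_{\rm echo}^{\,0.79}. \tag{12}
$$

The optimal protocol keeps the qubit fully inverted for only $\bar t/3$, and leaves the remaining cancellation to the tail.

### 3.1 Recovery from a quantum environment

Ref. [2] distinguishes revivals of hidden entanglement from revivals due to back-transfer from a quantum environment. A bosonic bath at zero temperature does become entangled with the qubit. Moreover, its fields at different times do not commute, so a protocol can write information into the bath and read it back later.

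Nevertheless, Eq. (4) depends only on the symmetrized covariance $K$, which is also the covariance of a classical Gaussian process. *A dephasing bosonic bath and classical noise with the same $K$ allow exactly the same recovery.* The two physical mechanisms differ, but the optimal concurrence does not distinguish them. The Jaynes–Cummings example of Ref. [2] is not of the form (1), and this statement does not cover it.

## 4. Discussion

Non-Markovianity is necessary but not sufficient for a revival [2]. In the present model, Eq. (3) with $f_*=0$ gives an exact criterion. Some protocol raises the concurrence above its value at $\bar t$ if and only if, in at least one laboratory, $\int K(u,v)F_0(v)dv\neq0$ for some $u\in[\bar t,t]$. In words, the accumulated phase must be correlated with the field during the recovery stage.

Complete recovery is far more demanding. Suppose that the noise is stationary and that $S(\omega)\ge S_0>0$ on some interval. Then $V(\infty)>0$ for every finite $k$ (Appendix B.4), so part of the HE is lost even with unlimited time.

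If $k$ is also unbounded, the infimum of $V$ is the error in linearly estimating the accumulated phase from the later field. By Krein's theorem [15], the later field spans the whole process when $\int\ln S(\omega)\,(1+\omega^2)^{-1}d\omega=-\infty$, and this error then vanishes. For a band-limited or Gaussian-shaped spectrum, the loss can thus be made arbitrarily small, but only by using more and more probes.

Collective operations also obey a sharp bound. Take $N$ Bell pairs, each with its own copy of the two environments, and allow joint LOCC with outputs of any dimension. Appendix A.4 shows that

$$
\log_2\|\rho_{\rm out}^{T_B}\|_1\le N\log_2[1+c(t)]. \tag{13}
$$

Treating each pair separately as in Section 2 approaches equality. The optimal logarithmic negativity [16] is therefore exactly additive. The optimal distillation rate lies between the hashing value $1-\mathtt h((1+c)/2)$ [1] and $\log_2(1+c)$; we do not determine it exactly.

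The Gaussian assumption cannot be dropped. Let $k=1$, and let $\varepsilon$ be static and equal to $0$, $\sigma$ or $\sqrt2\sigma$ with equal probabilities. A Ramsey experiment of duration $\pi/|\varepsilon-\varepsilon'|$ excludes one of two values $\varepsilon,\varepsilon'$ with certainty. Alice can store her qubit, identify the field with two such experiments, and recover the Bell state in a time independent of $\bar t$. By contrast, $\pi$-pulses give $C=|\langle e^{i\varepsilon x}\rangle|$ with $x\ge2\bar t-t$, which is less than one for all $t<2\bar t$.

Finally, Eq. (4) remains an upper bound when the pulse rate is limited, but it then need not be attained. Limits of that kind are studied for $\pi$-pulse sequences in Ref. [7].

## 5. Conclusions

We have found the maximal entanglement that two distant parties can recover from independent Gaussian dephasing. A single convex problem fixes the optimum over all LOCC protocols, and local pulses approach it. Noiseless memories, measurements, feedback and communication add nothing.

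The result proves that the echo protocols of Ref. [2] are optimal for static and Lorentzian noise, and it replaces them by a better, optimal protocol for $1/f$ noise. It also turns hidden entanglement into a quantitative prediction, since the recoverable part follows from the measured noise covariance. Non-Gaussian noise and noise along several axes are not covered.

## Appendix A. Upper bound for arbitrary protocols

### A.1 Influence of the environment

Consider one laboratory, and purify its environment to a unit vector $|\Omega\rangle$. For classical noise, the Hilbert space is $L^2$ of the probability measure and $|\Omega\rangle$ is the constant function. The unitaries $W(F)=\exp(-\frac i2\int F\varepsilon)$ satisfy

$$
W(F)W(F')=e^{i\eta(F,F')}W(F+F'),\qquad\langle\Omega|W(F)|\Omega\rangle=e^{-Q(F)/8}.
$$

Here $\eta$ is real, bilinear and antisymmetric, and it vanishes for classical noise. Antisymmetry gives $W(\Phi)W(D)W(\Phi)=W(2\Phi+D)$, with no phase.

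Let the operations occur at times $\bar t=t_0<\dots<t_n=t$. If $Z$ has eigenvalue $z_j\in[-k,k]$ on $J_j=[t_{j-1},t_j]$, the environment evolves by a unitary $U_j(z_j)$. A history $z=(z_1,\dots,z_n)$ is a step function on $[\bar t,t]$. Since field commutators are numbers, $U[z]=U_n(z_n)\cdots U_1(z_1)$ equals $W(z)$ up to a phase.

Suppose that the two branches of the qubit start with environment states $W(\pm\Phi)|\Omega\rangle$. Their overlap after histories $z$ and $z'$ is the influence functional [17]

$$
I_\Phi(z',z)=\langle\Omega|W(\Phi)U[z']^\dagger U[z]W(\Phi)|\Omega\rangle
=e^{i\vartheta(z',z)}\exp\Big[-\tfrac12Q\Big(\Phi+\frac{z-z'}2\Big)\Big]. \tag{A.1}
$$

The phase $\vartheta$ does not depend on $\Phi$. The decay stage prepares $\Phi=F_0$, up to a known qubit unitary that we absorb into the first operation. Taking $z=-z'=f$ gives the coherence factor used in Section 2.

Put $\xi=(z-z')/2$. Expanding around $F_0+f_*$ and using Eq. (3),

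$$
Q(F_0+\xi)=V+2\int_{\bar t}^t\big(q\,\xi+k|q|\big)\,du+Q(\xi-f_*).
$$

Substitution in Eq. (A.1) gives the key identity

$$
I_{F_0}(z',z)=e^{-V/2}\,w^+(z)\,w^-(z')\,I_{-f_*}(z',z), \tag{A.2}
$$

where

$$
w^\pm(z)=\prod_jd_j^\pm(z_j),\qquad
d_j^\pm(z_j)=\exp\Big[-\tfrac12\int_{J_j}\big(k|q|\pm z_jq\big)du\Big].
$$

Because $|z_j|\le k$, we have $0<d_j^\pm\le1$.

### A.2 Concurrence and coherence

Extend $C$ homogeneously to unnormalized states, so that it is subadditive. We claim that every completely positive map $\Lambda$ on one qubit, trace preserving or not, satisfies

$$
C\big((\Lambda\otimes{\rm id})\rho\big)\le\big\|\Lambda(|0\rangle\langle1|)\big\|_1\,C(\rho). \tag{A.3}
$$

We use two known facts [18]. Local filters of determinant one preserve $C$, and they can bring any full-rank two-qubit state to Bell-diagonal form. By continuity, we may assume that the Choi operator of $\Lambda$ has full rank. Then

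$$
\Lambda(\rho)=M_1P(M_2\rho M_2^\dagger)M_1^\dagger,\qquad P(\rho)=\sum_{i=0}^3p_i\sigma_i\rho\sigma_i,
$$

with $\det M_1=\det M_2=1$ and $p_0\ge p_i>0$. Let $\kappa=\max\{0,\,p_0-p_1-p_2-p_3\}$.

If $\kappa=0$, the Choi operator of $P$ is separable, so the left side of Eq. (A.3) vanishes. If $\kappa>0$, then

$$
P(\rho)=\kappa\rho+\sum_{i=1}^3p_i(\rho+\sigma_i\rho\sigma_i).
$$

Each term of the sum is a complete dephasing and breaks entanglement. Hence $C((\Lambda\otimes{\rm id})\rho)\le\kappa\,C(\rho)$, a form of the factorization law of Ref. [19].

It remains to bound $\kappa$. Choose $\alpha$ so that

$$
H=\tfrac12M_2\big(e^{i\alpha}|0\rangle\langle1|+e^{-i\alpha}|1\rangle\langle0|\big)M_2^\dagger
$$

is traceless. Its determinant is $-1/4$. The map $P$ multiplies each of $\sigma_1,\sigma_2,\sigma_3$ by a number at least $\kappa$, so $\det P(H)\le-\kappa^2/4$.

The Hermitian matrix $M_1P(H)M_1^\dagger$ has this same determinant, and therefore has trace norm at least $\kappa$. It is also the Hermitian part of $e^{i\alpha}\Lambda(|0\rangle\langle1|)$. Thus $\kappa\le\|\Lambda(|0\rangle\langle1|)\|_1$, which proves Eq. (A.3).

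### A.3 Sum over measurement records

Refine all measurements, and regard discarding a system as a measurement whose result is forgotten. A run of the protocol then has a record $r=(r_0,\dots,r_n)$. At time $t_j$ it applies a product operator $A_j\otimes B_j$, which depends on $r_0,\dots,r_j$ and satisfies

$$
\sum_{r_j}A_j^\dagger A_j\otimes B_j^\dagger B_j=\mathbb 1. \tag{A.4}
$$

The first operators append the ancillas and probes, and the last ones map onto the output qubits.

Since the environments are independent, the unnormalized output for record $r$ is $\rho_r=(\Lambda_{A,r}\otimes\Lambda_{B,r})\rho_0$, with completely positive qubit maps $\Lambda_{A,r}$ and $\Lambda_{B,r}$. Let $\Pi_{z_j}$ be the spectral projectors of $Z$, and put $A[z]=A_n\Pi_{z_n}A_{n-1}\cdots\Pi_{z_1}A_0$. Then

$$
X_{A,r}:=\Lambda_{A,r}(|0\rangle\langle1|)=\sum_{z,z'}A[z]\,|0\rangle\langle1|\,A[z']^\dagger\,I_{F_0}(z',z).
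$$

Define two vectors of the output qubit and Alice's environment:

$$
|a_r^+\rangle=\sum_zw^+(z)\,A[z]|0\rangle\otimes U[z]W(-f_*)|\Omega\rangle,
$$

$$
|a_r^-\rangle=\sum_zw^-(z)\,A[z]|1\rangle\otimes U[z]W(f_*)|\Omega\rangle.
$$

By Eq. (A.2), $X_{A,r}=e^{-V_A/2}\,{\rm Tr}_{\rm env}|a_r^+\rangle\langle a_r^-|$. The partial trace does not increase the trace norm, so

$$
\|X_{A,r}\|_1\le e^{-V_A/2}\,\|a_r^+\|\,\|a_r^-\|. \tag{A.5}
$$

Define $X_{B,r}$ and $|b_r^\pm\rangle$ in the same way for Bob.

The weights $w^\pm$ factorize in time. Hence $|a_r^\pm\rangle$ is obtained from a unit vector by applying, in alternation, the operators $A_j$ and

$$
T_j^\pm=\sum_{z_j}d_j^\pm(z_j)\,\Pi_{z_j}\otimes U_j(z_j),\qquad\|T_j^\pm\|\le1.
$$

The same holds for Bob. Sum first over $r_n$ using Eq. (A.4), then remove the last contractions, then sum over $r_{n-1}$, and so on. This gives

$$
\sum_r\|a_r^\pm\|^2\,\|b_r^\pm\|^2\le1 .
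$$

With Eq. (A.5), the Cauchy–Schwarz inequality yields

$$
\sum_r\|X_{A,r}\|_1\|X_{B,r}\|_1\le c(t). \tag{A.6}
$$

Finally, apply Eq. (A.3) once on each side:

$$
C(\rho_{\rm out})\le\sum_rC(\rho_r)\le C(\rho_0)\sum_r\|X_{A,r}\|_1\|X_{B,r}\|_1\le C(\rho_0)\,c(t).
$$

The first sum also bounds the average concurrence for any grouping of the records. The bound does not depend on $n$ or on the ancilla dimensions, so it extends to limits of protocols. This proves Eq. (4).

### A.4 Many pairs

Up to local Pauli operations, we may take all $N$ pairs in the state $(|00\rangle+|11\rangle)/\sqrt2$. The output is

$$
\rho_{\rm out}=2^{-N}\sum_{x,x'\in\{0,1\}^N}\sum_r\Lambda_{A,r}(|x\rangle\langle x'|)\otimes\Lambda_{B,r}(|x\rangle\langle x'|).
$$

The influence functional is a product over the environments. Apply Eq. (A.2) to those with $x_i\ne x_i'$, exchanging the two branches if $x_i=1$, and leave the others unchanged. The argument leading to Eq. (A.6) then gives

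$$
\sum_r\|\Lambda_{A,r}(|x\rangle\langle x'|)\|_1\,\|\Lambda_{B,r}(|x\rangle\langle x'|)\|_1\le c^{\,d(x,x')},
$$

where $d$ is the Hamming distance. Transposing Bob's factor does not change its trace norm. Therefore

$$
\|\rho_{\rm out}^{T_B}\|_1\le2^{-N}\sum_{x,x'}c^{\,d(x,x')}=(1+c)^N,
$$

which is Eq. (13). A Bell pair dephased by the factor $c$ has $\|\rho^{T_B}\|_1=1+c$, so the bound is sharp.

## Appendix B. Solution of the convex problem

### B.1 One correlation time

Let $f=-k$ on $[\bar t,\bar t+y\tau]$ and $f=0$ afterwards, with $y\tau=\min\{t-\bar t,\Delta_k\}$. For $0\le x\le y$, direct integration gives

$$
\frac{q(\bar t+x\tau)}{\sigma^2\tau}=(k+b)e^{-x}-2k+ke^{x-y}\ \ge\ 2k[\cosh(y-x)-1]\ \ge\ 0,
$$

where we used $k+b\ge ke^y$. If $y\tau=\Delta_k$, then $q$ vanishes at $x=y$. For $x>y$ it is proportional to $e^{-x}$, so it remains zero. Condition (3) therefore holds, and

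$$
V=2\sigma^2\tau^2\big[\bar t/\tau-b+k^2(y-1+e^{-y})-kb(1-e^{-y})\big].
$$

Setting $e^y=1+b/k$ gives Eq. (7). Using $\bar t/\tau=-\ln(1-b)$ gives Eq. (8).

### B.2 Several correlation times

Order the rates increasingly. As a function of $\omega^2$, $S$ has one zero between each two consecutive poles. Thus

$$
\tilde g(p)=\gamma\,\frac{\prod_{j=1}^{\ell-1}(p+\nu_j)}{\prod_{i=1}^{\ell}(p+\lambda_i)},\qquad\lambda_1<\nu_1<\lambda_2<\dots<\nu_{\ell-1}<\lambda_\ell,
$$

with $\gamma>0$. Interlacing fixes the signs of all residues:

$$
g(v)=\sum_ig_ie^{-\lambda_iv},\qquad
\frac1{\tilde g(p)}=\frac1\gamma\Big[p+\beta-\sum_j\frac{\beta_j}{p+\nu_j}\Big], \tag{B.1}
$$

with $g_i>0$, $\beta_j>0$ and $\beta$ real. By Plancherel's theorem,

$$
Q(F)=\int_0^\infty y(v)^2dv,\qquad y(v)=\int_0^vg(v-u)F(u)\,du.
$$

*Lower bound.* Let $F=F_0+f$ with $|f|\le k$. Then $y=G$ on $[0,\bar t]$. Since $g>0$,

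$$
y(\bar t+x)\ge G(\bar t+x)-(k+1)G(x).
$$

Since $g$ is also decreasing, the right side decreases strictly from $G(\bar t)>0$ to $-kG(\infty)<0$. It therefore has a unique zero $\Delta_k$.

Put $v_*=\bar t+\Delta_k$. Let $y_*$ equal $G$ on $[0,\bar t]$, the above lower bound on $[\bar t,v_*]$, and zero afterwards. Then $|y|\ge y_*\ge0$ everywhere, so $Q(F)\ge\int y_*^2$. This is the right side of Eq. (10).

*Attainment.* The function $y_*$ is continuous, piecewise smooth and zero at the origin. By Eq. (B.1), it is produced by

$$
F_*(v)=\frac1\gamma\Big[y_*'(v)+\beta y_*(v)-\sum_j\beta_j\int_0^ve^{-\nu_j(v-u)}y_*(u)\,du\Big].
$$

This inversion is causal. Hence $F_*=1$ on $(0,\bar t)$ and $F_*=-k$ on $(\bar t,v_*)$. For $v>v_*$,

$$
F_*(v)=-\frac1\gamma\sum_j\beta_j\int_0^{v_*}e^{-\nu_j(v-u)}y_*(u)\,du, \tag{B.2}
$$

which is nonpositive and rises monotonically to zero. At $v_*$, the function $F_*$ jumps upwards from $-k$ by $-y_*'(v_*^-)/\gamma>0$. So $|F_*|\le k$ throughout, as required.

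Since $F_*$ is integrable and $K$ is bounded, truncating $F_*$ at time $t$ changes $Q$ by an amount that vanishes as $t\to\infty$. This proves Eq. (10).

Equality in the lower bound forces $y=y_*$, and hence $F=F_*$. For $\ell\ge2$ the tail (B.2) never vanishes, so every modulation of finite duration, including the echo, is strictly worse.

### B.3 The $1/f$ limit

Take spectra $S_n$ of the form (9) such that

$$
\int\frac{\big|\ln\big(|\omega|S_n(\omega)/\Gamma^2\big)\big|}{1+\omega^2}\,d\omega\to0 .
$$

Sufficiently fine Riemann sums of $(2\Gamma^2/\pi)\int d\lambda/(\lambda^2+\omega^2)$, over bands increasing to $(0,\infty)$, have this property. For $p>0$, Poisson's formula gives

$$
\ln\tilde g_n(p)=\frac1{2\pi}\int\frac{p\,\ln S_n(\omega)}{p^2+\omega^2}\,d\omega\ \longrightarrow\ \ln\frac{\Gamma}{\sqrt p}.
$$

Since $g_n\ge0$, the continuity theorem for Laplace transforms gives $G_n(v)\to2\Gamma\sqrt{v/\pi}$. The convergence is locally uniform, because the $G_n$ are monotone and the limit is continuous.

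The zero $\Delta_k$ therefore tends to $\bar t/[k(k+2)]$, and Eq. (10) tends to

$$
\frac{4\Gamma^2\bar t^{\,2}}{\pi}\Big[\frac12+\int_0^{1/[k(k+2)]}\big(\sqrt{1+x}-(k+1)\sqrt x\big)^2dx\Big].
$$

The integral equals $\frac{k+1}{4}\ln(1+2/k)-\frac12$, which gives Eq. (11).

### B.4 Impossibility of complete recovery

Assume $S\ge S_0>0$ on an open interval $\mathcal I$, and suppose that $Q(F_n)\to0$ for admissible functions $F_n=F_0+f_n$. Their Fourier transforms then tend to zero in $L^2(\mathcal I)$.

As $|F_n|\le k$, a subsequence has a weak-$*$ limit $F\in L^\infty$. This limit vanishes for $u<0$, equals $F_0$ on $[0,\bar t]$, and has a distributional Fourier transform that vanishes on $\mathcal I$.

Choose a nonzero Schwartz function $\chi$ whose spectrum lies in a sufficiently small neighbourhood of zero. Then $\chi F\in L^2$ is supported on a half-line, and its transform vanishes on an interval. The uniqueness theorem for the Hardy space $H^2$ [15] gives $\chi F=0$. Since $\chi$ is analytic, $F=0$ almost everywhere. This contradicts $|F_0|=1$ on $[0,\bar t]$, so $V(\infty)>0$.
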